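\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\vp}{\varphi}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title[Differential transcendence in Ulam's problem]{The expected length of a longest increasing subsequence has a differentially transcendental exponential generating function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the expected length of a longest increasing subsequence of a random permutation satisfies no linear recurrence with polynomial coefficients. More strongly, its exponential generating function satisfies no algebraic differential equation. The same is true of every higher moment. The variance satisfies no such recurrence either.
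\end{abstract}

\maketitle

\section{Introduction}\label{intro}

S. M. Ulam proposed in \cite{Ulam} the study of the length $L_n$ of a longest increasing subsequence in a uniformly random permutation of $\{1,\ldots,n\}$. We put $L_0=0$ and, for $k\geq 1$,
$$M_k(x)=e^{-x}\sum_{n\geq 0}\Ex(L_n^k)\frac{x^n}{n!}.$$
This is the $k$-th moment of the length of a longest increasing chain in a Poisson process of intensity $x$ on the unit square, the model of J. M. Hammersley \cite{Hammersley}.

A sequence $u(n)$ is \emph{P-recursive} if $\sum_{i=0}^d c_i(n)u(n+i)=0$ for all $n$, where the $c_i$ are polynomials which are not all zero. Equivalently, its exponential generating function satisfies a non-trivial linear differential equation with polynomial coefficients (see R. P. Stanley \cite{Stanley}). A power series $F$ is \emph{differentially algebraic} if $P(x,F,F',\ldots,F^{(d)})=0$ for some non-zero complex polynomial $P$, and \emph{differentially transcendental} otherwise. These notions make precise the question of an exact solution to Ulam's problem.

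\begin{problem}\label{problem}
Is the sequence $\Ex(L_n)$ P-recursive? If not, is $M_1$ at least differentially algebraic?
\end{problem}

Several closely related quantities do have these properties. I. M. Gessel showed in \cite{Gessel} that $\Prob(L_n\leq \ell)$ is P-recursive for each fixed $\ell$. The generating functions of these probabilities are governed by continuous and discrete Painlev\'e equations (\cite{Tracy-Widom}, \cite{Borodin-Painleve}). Also, $L_n$ is distributed as the first part of a Plancherel random partition of $n$, and the Plancherel average of any symmetric function of the contents is a polynomial in $n$ (\cite{Stanley-hooks}).

The main known results on $\Ex(L_n)$ itself are asymptotic. B. F. Logan and L. A. Shepp \cite{Logan-Shepp} and A. M. Vershik and S. V. Kerov \cite{Vershik-Kerov} obtained the leading term $2\sqrt n$. J. Baik, P. Deift and K. Johansson \cite{BDJ} found the next term, and F. Bornemann \cite{Bornemann} derived further terms under an analytic hypothesis. These expansions are in rational powers of $n$, a form which is compatible with P-recursiveness. We know of no earlier answer to either part of Problem \ref{problem}, which we have not seen formulated in print. We show that both answers are negative, for the mean and for all higher moments (Theorem \ref{main}). We also show that the variance and the higher central moments of $L_n$ are not P-recursive (Theorem \ref{central}).

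The proof is arithmetic. It rests on a congruence for products of hook lengths which P. Fong used in \cite{Fong} to verify the Isaacs-Navarro Conjecture for symmetric groups. For other uses of arithmetic in such questions, see S. Garrabrant and I. Pak \cite{Garrabrant-Pak} on P-recursive sequences modulo $2$, and Y. Sibuya and S. Sperber \cite{Sibuya-Sperber} on the $p$-adic growth of differentially algebraic series.

Section \ref{prelim} recalls Gessel's determinants and computes, modulo a large prime $p$, the contribution to the moments of the partitions with a given $p$-core. In Section \ref{reduction}, we deduce that a differential equation for $M_k$ would produce one for an explicit family of series depending on a real parameter $y$, with coefficients independent of $y$ (Theorem \ref{Reduction Theorem}). Section \ref{limit} determines the limit of this family as $y\to\infty$, and shows that it is differentially transcendental. The main results follow in Section \ref{final}.

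\section{Increasing subsequences and partitions}\label{prelim}

We refer to \cite[Chapter 2]{James-Kerber} for the standard facts on hooks, cores and quotients used in this section. We write $[x^n]F$ for the coefficient of $x^n$ in $F$. Congruences modulo a prime $p$ are taken in the ring $\Z_{(p)}$ of rational numbers with denominator prime to $p$.

\subsection{Partitions and hooks}

We identify a partition $\la=(\la_1,\la_2,\ldots)$ with its set of nodes $(i,j)$, where $1\leq j\leq\la_i$. Its size is $|\la|$, and $h(\la)$ denotes the product of its hook lengths. By Schensted's theorem \cite{Schensted} and the hook length formula,
$$\frac{\Prob(L_n=\ell)}{n!}=\sum_{|\la|=n,\ \la_1=\ell}\frac{1}{h(\la)^2}.$$
Throughout, $\vp$ denotes a polynomial in $\Q[T]$ with $\vp(0)=0$, and $\Delta\vp(T)=\vp(T+1)-\vp(T)$. We let
$$F_\vp(x)=\sum_{n\geq0}\Ex(\vp(L_n))\frac{x^n}{n!}=\sum_{\la}\frac{\vp(\la_1)}{h(\la)^2}\,x^{|\la|},$$
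so that $M_k=e^{-x}F_{T^k}$.

\subsection{Toeplitz determinants}

For $\ell\in\Z$, let
$$D_\ell(y)=\sum_{\nu_1\leq\ell}\frac{y^{|\nu|}}{h(\nu)^2}=\sum_{n\geq0}\Prob(L_n\leq\ell)\frac{y^n}{n!}.$$
Thus $D_\ell=0$ for $\ell<0$, $D_0=1$ and $D_1(y)=\sum_n y^n/n!^2$. We write $I_a=I_{-a}$ for the modified Bessel function of order $a\in\Z$.

\begin{proposition}\cite{Gessel}\label{Gessel}
For $\ell\geq1$ and $y\geq0$, we have $D_\ell(y)=\det\big(I_{a-b}(2\sqrt y)\big)_{1\leq a,b\leq\ell}$.
\end{proposition}

By Heine's formula for Toeplitz determinants, this can be rewritten as
\begin{equation}\label{Heine}
D_\ell(y)=\frac{1}{\ell!\,(2\pi)^\ell}\int_{[-\pi,\pi]^\ell}\prod_{a<b}|e^{i\vartheta_a}-e^{i\vartheta_b}|^2\exp\Big(2\sqrt y\sum_a\cos\vartheta_a\Big)\,d\vartheta .
\end{equation}
For $\ell\geq0$, we define elements of $\Q[[y]]$ by
$$q_\ell=\frac{D_{\ell+1}}{D_\ell},\qquad t_\ell=\frac{D_{\ell-1}}{D_\ell},\qquad w_\ell=1-q_\ell t_\ell .$$
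We have $t_0=0$ and $w_0=1$, while $w_\ell=1-q_\ell/q_{\ell-1}$ for $\ell\geq1$. Since $D_\ell\equiv e^y$ modulo $y^{\ell+1}$, the series $w_\ell$ is divisible by $y^\ell$. For any partition $\ka$ and any $r\geq0$, we may therefore define
\begin{equation}\label{defW}
W_\vp(\ka)=\sum_{\ell\geq0}w_\ell\sum_{(i,j)\in\ka}\Delta\vp(j-i)\,q_\ell^{\,j-1}t_\ell^{\,i-1},
\qquad g_{\vp,r}=\sum_{|\ka|=r}\frac{W_\vp(\ka)}{h(\ka)^2},
\end{equation}
with the convention $0^0=1$. These series are linear in $\vp$, and $g_{\vp,0}=0$.

\begin{lemma}\label{meromorphic}
The sums \eqref{defW} define meromorphic functions on $\C$, whose Taylor series at $0$ are the formal series above. Each of their poles is a zero of some $D_\ell$ with $\ell\geq1$. In particular, they have no pole on $[0,\infty)$.
\end{lemma}

\begin{proof}
For $\ell\geq0$, we have $|e^y-D_\ell(y)|\leq e^{|y|}|y|^{\ell+1}/(\ell+1)!$. Fix a closed disc. For some $\ell_0$, the functions $D_\ell$ with $\ell\geq\ell_0$ are uniformly bounded away from $0$ on this disc, the corresponding $q_\ell$ and $t_\ell$ are uniformly bounded, and $\sum_{\ell\geq\ell_0}\sup|w_\ell|$ converges. Thus the terms with $\ell\geq\ell_0$ form a uniformly convergent series of holomorphic functions, and the finitely many other terms are meromorphic. Finally, $D_\ell\geq1$ on $[0,\infty)$ for $\ell\geq0$.
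\end{proof}

\begin{lemma}\label{inequalities}
For real $y\geq0$, we have $q_0\geq q_1\geq\cdots\geq1$, $\ 0\leq t_\ell\leq1$, $\ w_\ell\geq0$, and
$$\sum_{\ell\geq0}w_\ell\leq1+2\sqrt y.$$
\end{lemma}

\begin{proof}
Since $D_\ell(y)$ is non-decreasing in $\ell$, we have $q_\ell\geq1$ and $0\leq t_\ell\leq1$. Let $\ell\geq1$. The Desnanot-Jacobi identity, applied to the symmetric matrix of size $\ell+1$ in Proposition \ref{Gessel}, gives
$$D_{\ell+1}D_{\ell-1}=D_\ell^2-\Big(\det\big(I_{a-b+1}(2\sqrt y)\big)_{1\leq a,b\leq\ell}\Big)^2.$$
Hence $w_\ell\geq0$, that is, $q_\ell\leq q_{\ell-1}$. Moreover $w_\ell\leq\log(q_{\ell-1}/q_\ell)$, so that $\sum_{\ell\geq1}w_\ell\leq\log q_0$. By \eqref{Heine}, $q_0=D_1\leq e^{2\sqrt y}$.
\end{proof}

\subsection{Partitions with a given core}

Let $B(\la)=\{\la_i-i \, ; \, i\geq1\}$. We call the elements of $B(\la)$ \emph{beads}, and the other integers \emph{gaps}. For $a\in\Z$, let $U_\la(a)$ be the number of gaps smaller than $a$, and $V_\la(a)$ the number of beads greater than or equal to $a$. Then $U_\la(a)-V_\la(a)=a$.

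Let $p$ be an odd prime and $\ka$ a $p$-core. For each residue class $c$ modulo $p$, let $\beta_c$ be the largest bead of $\ka$ in $c$. The partitions $\la$ with $p$-core $\ka$ correspond bijectively to their $p$-quotients, which are the $p$-tuples $(\nu^c)$ of partitions. The correspondence is given by
$$B(\la)\cap c=\{\beta_c+p(\nu^c_i-i+1)\, ; \, i\geq1\}.$$
In particular,
\begin{equation}\label{firstpart}
\la_1-1=\max_c\,(\beta_c+p\nu_1^c).
\end{equation}
The \emph{weight} of $\la$ is $m=\sum_c|\nu^c|$, and $|\la|=mp+|\ka|$. The hook lengths of $\la$ which are divisible by $p$ are $p$ times those of the $\nu^c$. Hence
\begin{equation}\label{hooks}
h(\la)=p^m\,h'(\la)\prod_c h(\nu^c),
\end{equation}
where $h'(\la)$ is the product of the hook lengths prime to $p$. If $m<p$, then $p^m$ is the exact power of $p$ dividing $h(\la)$. The factor $h'(\la)$ is controlled by the following consequence of Wilson's Theorem.

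\begin{lemma}\cite[Lemma 3.2]{Fong}\label{Fong}
If $\la$ has $p$-core $\ka$, then $h'(\la)\equiv\pm h(\ka)\pmod p$.
\end{lemma}

We combine this with the product formula \eqref{Z} below. For the empty core, that formula appears in the work of E. M. Rains \cite{Rains} and A. Borodin \cite{Borodin-colored} on colored permutations.

\begin{proposition}\label{block}
Fix $\vp$, a partition $\ka$ and an integer $m\geq0$. For all sufficiently large primes $p$,
$$\sum_\la\frac{p^{2m}\vp(\la_1)}{h(\la)^2}\equiv\frac{[y^m]W_\vp(\ka)}{h(\ka)^2}\pmod p,$$
where $\la$ runs through the partitions with $p$-core $\ka$ and weight $m$.
\end{proposition}

\begin{proof}
We may assume that $\vp\neq0$. Take $p=2e+1$ such that $e>|\ka|$, $p>m+\deg\vp$ and $\vp\in\Z_{(p)}[T]$. Every partition $\mu\subseteq\ka$ is then a $p$-core. For such a $\mu$, put
$$S_\mu=\sum_\la\vp(\la_1)\prod_c\frac{y^{|\nu^c|}}{h(\nu^c)^2},$$
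the sum being over all $\la$ with $p$-core $\mu$. By \eqref{hooks} and Lemma \ref{Fong}, it suffices to show that $S_\ka=W_\vp(\ka)$ in the ring $R=\mathbb{F}_p[y]/(y^{m+1})$. All the series involved have images in $R$ because $p>m$. For the same reason, $D_\ell^p=1$ in $R$ for all $\ell\geq0$, and $e^{py}=1$ in $R$.

By \eqref{firstpart}, the sum of the products $\prod_c y^{|\nu^c|}/h(\nu^c)^2$ over those $\la$ with $\la_1\leq n$ is
\begin{equation}\label{Z}
Z_\mu(n)=\prod_c D_{\lfloor(n-1-\beta_c)/p\rfloor},
\end{equation}
where the $\beta_c$ are those of $\mu$. Their sum over all $\la$ is $e^{py}$. Since $\vp(\la_1)=\sum_{0\leq n<\la_1}\Delta\vp(n)$, we obtain
\begin{equation}\label{S}
S_\mu=\sum_{n\geq0}\Delta\vp(n)\,(1-Z_\mu(n))\quad\mbox{in }R,
\end{equation}
where only finitely many terms are non-zero.

\smallskip
First take $\mu=\emptyset$. The $\beta_c$ are $-1,\ldots,-p$. For $\ell\geq0$ and $0\leq a<p$, we thus have, in $R$,
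$$Z_\emptyset(\ell p+a)=D_{\ell+1}^aD_\ell^{p-a}=q_\ell^a=\sum_{b=0}^m\binom ab(q_\ell-1)^b.$$
For fixed $\ell$, the term of \eqref{S} with $n=\ell p+a$ is therefore a polynomial in $a$ over $R$, of degree at most $m+\deg\vp-1<p-1$. Its sum over $a\in\mathbb{F}_p$ is zero. Hence $S_\emptyset=0$ in $R$.

\smallskip
Now take any $\mu\subseteq\ka$, and represent the residue classes by the integers $u\in[-e,e]$. All integers below this interval are beads of $\mu$, and all those above it are gaps. Thus $\beta_u=u$ if $u$ is a bead, and $\beta_u=u-p$ otherwise. Let $n=\ell p+a$, with $\ell\geq0$ and $a\in[-e,e]$. Then
$$\Big\lfloor\frac{n-1-\beta_u}{p}\Big\rfloor=\left\{\begin{array}{ll}\ell+1&\mbox{if $u<a$ and $u$ is a gap,}\\ \ell-1&\mbox{if $u\geq a$ and $u$ is a bead,}\\ \ell&\mbox{otherwise.}\end{array}\right.$$
This gives
$$Z_\mu(\ell p+a)=q_\ell^{\,U_\mu(a)}\,t_\ell^{\,V_\mu(a)}\quad\mbox{in }R.$$
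Suppose that $\mu^+\subseteq\ka$ is obtained by adding the node $(i,j)$ to $\mu$. This moves one bead from $j-i-1$ to $j-i$. The pair $(U(a),V(a))$ changes only for $a=j-i$, where it passes from $(j-1,i-1)$ to $(j,i)$. Since $Z_\mu(n)=Z_{\mu^+}(n)=0$ for $n<0$, equation \eqref{S} yields
$$S_{\mu^+}-S_\mu=\sum_{n\geq-e}\Delta\vp(n)\big(Z_\mu(n)-Z_{\mu^+}(n)\big)=\sum_{\ell\geq0}\Delta\vp(j-i)\,q_\ell^{\,j-1}t_\ell^{\,i-1}w_\ell$$
in $R$. Adding the nodes of $\ka$ one at a time, we get $S_\ka=W_\vp(\ka)$ in $R$.
\end{proof}

\section{Reduction Theorem}\label{reduction}

We now turn Proposition \ref{block} into a statement in characteristic zero. The idea is that $x^p/p^2$ behaves like a constant modulo $p$, and this constant becomes the parameter $y$.

\subsection{Preliminaries: shadows}

We write $\theta=x\,\partial/\partial x$, and express differential equations in terms of $\theta$. Let $K$ be a field of characteristic zero. Recall that $F\in K[[x]]$ satisfies a non-trivial algebraic differential equation over $K(x)$ if and only if $K(x,F,\theta F,\theta^2F,\ldots)$ has finite transcendence degree over $K(x)$. In that case, every element of this field satisfies such an equation. If $F\in\Q[[x]]$ satisfies a non-trivial equation over $\C$, then it satisfies one over $\Q$, since the coefficients of the equation are subject to linear conditions over $\Q$. The same remark applies to linear recurrences.

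We say that $F\in\Q[[x]]$ has \emph{shadow} $\widetilde F\in\Q[[x,y]]$ if, for any fixed $m,r\geq0$, the following hold for all sufficiently large primes $p$:
\begin{itemize}
\item[(a)] $p^{2m}[x^n]F\in\Z_{(p)}$ for all $n<(m+1)p$;
\item[(b)] $p^{2m}[x^{mp+r}]F\equiv[x^ry^m]\widetilde F\pmod p$.
\end{itemize}
A series has at most one shadow, since a rational number which is divisible by all large primes is zero.

\begin{lemma}\label{shadow}
The series which have a shadow form a $\Q$-subalgebra of $\Q[[x]]$, which is stable under $\theta$. The map $F\mapsto\widetilde F$ is a $\Q$-algebra homomorphism commuting with $\theta$. The series $x$ and $e^{-x}$ are their own shadows.
\end{lemma}

\begin{proof}
The assertions on constants, on $x$ and on linear combinations are clear. The one on $\theta$ holds because $mp+r\equiv r\pmod p$. The one on $e^{-x}$ holds because, for $n<p^2$, the exact power of $p$ dividing $n!$ is $p^{\lfloor n/p\rfloor}$.

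Suppose that $F$ and $G$ have shadows, and let $p$ be large. Consider a term $[x^{n_1}]F\cdot[x^{n_2}]G$ of $[x^n](FG)$, where $n<(m+1)p$. Write $n_i=m_ip+r_i$ with $0\leq r_i<p$. Then $m_1+m_2\leq m$, and the term lies in $p^{-2(m_1+m_2)}\Z_{(p)}$. This proves (a) for $FG$. If $n=mp+r$, then either $m_1+m_2=m-1$, or else $m_1+m_2=m$ and $r_1+r_2=r$. After multiplication by $p^{2m}$, the terms of the first kind vanish modulo $p$. Those of the second kind add up to $[x^ry^m](\widetilde F\widetilde G)$ modulo $p$. This proves (b).
\end{proof}

\begin{proposition}\label{shadowF}
The series $F_\vp$ has shadow $\widetilde F_\vp=\sum_{r\geq1}g_{\vp,r}(y)\,x^r$.
\end{proposition}

\begin{proof}
A partition of size less than $(m+1)p$ has weight at most $m$, so (a) follows from \eqref{hooks}. Now let $|\la|=mp+r$, with $p$ large. If $\la$ has weight less than $m$, then $p^{2m}/h(\la)^2\equiv0\pmod p$. Otherwise its $p$-core is a partition of $r$. We obtain (b) by summing Proposition \ref{block} over all partitions $\ka$ of $r$.
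\end{proof}

Let $A(n)=n!\,\Ex(L_n)=n!^2[x^n]F_T$, which is an integer. Wilson's Theorem gives $(mp+r)!/p^m\equiv(-1)^m m!\,r!\pmod p$ for $r<p$. Hence, for fixed $m$ and $r$ and all large $p$,
\begin{equation}\label{congruence}
A(mp+r)\equiv\alpha_{m,r}\pmod p,\qquad\mbox{where }\ \alpha_{m,r}=m!^2\,r!^2\,[y^m]g_{T,r}.
\end{equation}
For instance, $\alpha_{1,1}=1$ and $\alpha_{1,2}=5$. These are indeed the residues of $A(8)=152020$ and $A(9)=1473057$ modulo $7$.

\subsection{A family of solutions}

For the rest of this section and for the next, we fix a polynomial $Q\in\Q[X_1,\ldots,X_k]$ with $Q(0)=0$, whose linear part $\sum_jc_jX_j$ is non-zero. We put $\psi=\sum_jc_jT^j$, and define $G_r\in\Q[[y]]$ by
$$Q\big(e^{-x}\widetilde F_T,\ldots,e^{-x}\widetilde F_{T^k}\big)=\sum_{r\geq1}G_r(y)\,x^r.$$
Expanding the left-hand side, we see that $G_r-g_{\psi,r}$ is a finite $\Q$-linear combination of products
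\begin{equation}\label{products}
g_{T^{j_1},r_1}\cdots g_{T^{j_b},r_b},\qquad\mbox{with }1\leq b\leq r,\quad r_i\geq1,\quad\sum_i(r_i-1)\leq r-2.
\end{equation}
By Lemma \ref{meromorphic}, each $G_r$ is a meromorphic function with no pole on $[0,\infty)$.

\begin{theorem}\label{Reduction Theorem}
Suppose that $Q(M_1,\ldots,M_k)$ is differentially algebraic. Then there is a non-zero polynomial $P$ with rational coefficients such that, for every real $y\geq0$, the series
$$\Phi_y(x)=\sum_{r\geq2}(r-1)\,G_r(y)\,x^r\in\R[[x]]$$
satisfies $P(x,\Phi_y,\theta\Phi_y,\ldots,\theta^d\Phi_y)=0$.
\end{theorem}

\begin{proof}
The series $F=(\theta-1)\,Q(M_1,\ldots,M_k)$ is also differentially algebraic. Hence $P(x,F,\theta F,\ldots,\theta^dF)=0$ for some non-zero $P$ with rational coefficients. By Lemma \ref{shadow} and Proposition \ref{shadowF}, $F$ has shadow $\sum_{r\geq2}(r-1)G_rx^r$, and this shadow satisfies the same equation in $\Q[[x,y]]$. The coefficient of each power of $x$ in that equation is a polynomial relation between finitely many of the series $G_r$. It holds near $y=0$, and hence as an identity between meromorphic functions on $\C$. We may therefore evaluate it at any $y\geq0$.
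\end{proof}

\section{Large values of the parameter}\label{limit}

In this section $y$ is real and tends to $+\infty$. We use the notation
$$s=\frac{1}{2\sqrt y},\qquad E=s^{1/2}e^{1/s}.$$
A function $f$ of $s$ has \emph{expansion} $\sum_jf_js^j\in\R[[s]]$ if $f=\sum_{j<N}f_js^j+O(s^N)$ as $s\to0^+$, for every $N$. Taking expansions respects sums and products. A function which is $O(s^{-a}/E)$ for some $a$ has expansion $0$. We let $K=\R((s))$, and write $\ord$ for its $s$-adic valuation.

\subsection{Asymptotic expansions}

\begin{lemma}\label{expansions}
For each $\ell\geq0$, the functions $q_\ell/E$ and $w_\ell$ have expansions $\hat q_\ell$ and $\hat w_\ell$, with $\ord\hat q_\ell=\ell$ and $\ord\hat w_\ell=0$.
\end{lemma}

\begin{proof}
Each $I_a(1/s)/E$ has an expansion (\cite[\S7.23]{Watson}). By Proposition \ref{Gessel}, so does $D_\ell/E^\ell$. To find its order, substitute $\vartheta_a=s^{1/2}u_a$ in \eqref{Heine}. Since $1-\cos\vartheta\geq2\vartheta^2/\pi^2$ on $[-\pi,\pi]$, dominated convergence gives
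$$e^{-\ell/s}s^{-\ell^2/2}D_\ell\longrightarrow\frac{1}{\ell!\,(2\pi)^\ell}\int_{\R^\ell}\prod_{a<b}(u_a-u_b)^2\,e^{-\sum_au_a^2/2}\,du>0.$$
The expansion of $D_\ell/E^\ell$ thus has order exactly $\ell(\ell-1)/2$, and the assertion on $q_\ell$ follows by division. Finally, $\hat w_0=1$, and $\hat w_\ell=1-\hat q_\ell/\hat q_{\ell-1}\in1+s\R[[s]]$ for $\ell\geq1$.
\end{proof}

For $r\geq2$, we can now define the $s$-adically convergent sum
$$\gamma_r=\sum_{\ell\geq0}\hat w_\ell\,\hat q_\ell^{\,r-1}\in\R[[s]].$$

\begin{proposition}\label{expansionG}
For $r\geq2$, the function $G_r/E^{r-1}$ has expansion $\Delta\psi(r-1)\,\gamma_r/r!^2$.
\end{proposition}

\begin{proof}
By Lemmas \ref{inequalities} and \ref{expansions}, for fixed $i,j\geq1$ we have
$$0\leq\sum_{\ell\geq0}w_\ell\,q_\ell^{\,j-1}t_\ell^{\,i-1}\leq(1+s^{-1})\,q_0^{\,j-1}=O(s^{-1}E^{j-1}).$$
It follows that $g_{\vp,r'}=O(s^{-1}E^{r'-1})$ for every $\vp$ and every $r'\geq1$. Each product \eqref{products} is therefore $O(s^{-r}E^{r-2})$. Moreover, a node $(i,j)$ of a partition of $r$ has $j\leq r-1$, except for the node $(1,r)$ of the partition $(r)$, whose hook product is $r!$. Hence
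$$\frac{G_r}{E^{r-1}}=\frac{\Delta\psi(r-1)}{r!^2}\sum_{\ell\geq0}w_\ell\Big(\frac{q_\ell}{E}\Big)^{r-1}+O(s^{-r}/E).$$
By the same two lemmas, the terms of this sum with $\ell\geq N$ contribute at most $(1+s^{-1})(q_N/E)^{r-1}=O(s^{N-1})$. The corresponding terms of $\gamma_r$ have order at least $N$. Since $N$ is arbitrary, the sum has expansion $\gamma_r$.
\end{proof}

\subsection{The limit series}

\begin{theorem}\label{limit series}
The series $\Gamma=\sum_{r\geq2}\gamma_r\,x^r/r!^2\in K[[x]]$ satisfies no non-trivial algebraic differential equation over $K(x)$.
\end{theorem}

\begin{proof}
The operator $\mathcal D=x^{-1}\theta^2$ sends $\sum_rb_rx^r/r!^2$ to $\sum_rb_{r+1}x^r/r!^2$. For $N\geq0$, let
$$\Gamma_N=(\mathcal D-\hat q_0)\cdots(\mathcal D-\hat q_{N-1})\,\mathcal D^2\,\Gamma.$$
These series lie in the field $K(x,\Gamma,\theta\Gamma,\ldots)$, so it suffices to prove that they are algebraically independent over $K(x)$. Recalling that $D_1(z)=\sum_rz^r/r!^2$, and comparing coefficients, we find
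\begin{equation}\label{GammaN}
\Gamma_N=\sum_{\ell\geq N}c_{N,\ell}\,D_1(\hat q_\ell x),\qquad\mbox{where }\ c_{N,\ell}=\hat w_\ell\,\hat q_\ell\prod_{j<N}(\hat q_\ell-\hat q_j).
\end{equation}
Here $\ord c_{N,\ell}\geq\ell$. Also $c_{N,N}\neq0$, since the $\hat q_j$ have distinct orders.

Let $\mathcal A_N$ be the set of series $\sum_rb_rx^r\in K[[x]]$ such that $\ord b_r-Nr\to+\infty$. This is a subring of $K[[x]]$ containing $K[x]$. For $\ell>N$, the coefficient of $x^r$ in $D_1(\hat q_\ell x)$ has order at least $(N+1)r$. By \eqref{GammaN}, we get
\begin{equation}\label{membership}
\Gamma_N-c_{N,N}D_1(\hat q_Nx)\in\mathcal A_N,\qquad\mbox{and}\qquad\Gamma_{N'}\in\mathcal A_N\ \mbox{ for all }N'>N.
\end{equation}

We claim that $D_1(\hat q_Nx)$ is transcendental over the field of fractions of $\mathcal A_N$. Otherwise, there is a finite relation $\sum_ia_i\,D_1(\hat q_Nx)^i=0$, with $a_i\in\mathcal A_N$ not all zero. Write each $a_i$ as a power series in $z=\hat q_Nx$. Since $\ord\hat q_N=N$, the orders of its coefficients tend to $+\infty$. After multiplying the relation by a power of $s$, we may assume that the least order of a coefficient of any $a_i$ is $0$. Reduction modulo $s$ now gives $\sum_i\bar a_i(z)D_1(z)^i=0$, where the $\bar a_i$ are real polynomials, not all zero. This is impossible, because an entire function which is not a polynomial is transcendental over $\C(z)$. The claim follows.

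By \eqref{membership}, each $\Gamma_N$ is therefore transcendental over $K(x,\Gamma_{N+1},\Gamma_{N+2},\ldots)$. Hence $\Gamma_0,\Gamma_1,\ldots$ are algebraically independent over $K(x)$.
\end{proof}

\section{Main Theorems}\label{final}

Combining Sections \ref{reduction} and \ref{limit}, we obtain the solution of Problem \ref{problem}.

\begin{theorem}\label{main}
Let $Q\in\Q[X_1,\ldots,X_k]$ have a non-zero linear part. Then $Q(M_1,\ldots,M_k)$ is differentially transcendental. In particular, for every $k\geq1$:

\noindent
(i) the $k$-th moment and the $k$-th cumulant in Hammersley's model are differentially transcendental functions of the intensity $x$;

\noindent
(ii) the series $\sum_n\Ex(L_n^k)\,x^n/n!$ is differentially transcendental, and the sequence $\Ex(L_n^k)$ is not P-recursive.
\end{theorem}

\begin{proof}
Subtracting a constant, we may assume that $Q(0)=0$. Suppose that $Q(M_1,\ldots,M_k)$ is differentially algebraic, and let $P$ and $\Phi_y$ be as in Theorem \ref{Reduction Theorem}. Put
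$$H(x)=E\,\Phi_y(x/E)=\sum_{r\geq2}(r-1)\frac{G_r}{E^{r-1}}\,x^r.$$
Since $\theta$ commutes with rescaling of $x$, we have
$$P\Big(\frac xE,\frac HE,\frac{\theta H}{E},\ldots,\frac{\theta^dH}{E}\Big)=0.$$
Let $P_0$ be the non-zero homogeneous part of $P$ of least total degree $\delta$, and multiply this equation by $E^\delta$. By Proposition \ref{expansionG}, each coefficient of $H$ has an expansion, and so is bounded as $s\to0^+$. Each coefficient of $P_0(x,H,\ldots,\theta^dH)$ is therefore $O(1/E)$. Taking expansions coefficient by coefficient, we obtain
$$P_0(x,\hat H,\theta\hat H,\ldots,\theta^d\hat H)=0\quad\mbox{in }K[[x]].$$
Here, again by Proposition \ref{expansionG}, $\hat H=\eta(\theta)\,\Gamma$ with $\eta(T)=(T-1)\,\Delta\psi(T-1)$.

As $\psi$ is not constant, $\eta$ is a non-zero polynomial. The operators $\theta^i\eta(\theta)$, for $0\leq i\leq d$, are thus linearly independent combinations of powers of $\theta$. The last equation is therefore a non-trivial algebraic differential equation for $\Gamma$, which contradicts Theorem \ref{limit series}.

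The $k$-th cumulant is a polynomial in $M_1,\ldots,M_k$ with linear part $M_k$, whence (i). If $e^xM_k$ were differentially algebraic, then so would be $M_k$. Since the exponential generating function of a P-recursive sequence is differentially algebraic, this gives (ii).
\end{proof}

The variance of $L_n$ involves $\Ex(L_n)^2$, and so is not covered by Theorem \ref{main}. We treat it by means of the growth of the numbers $\alpha_{m,r}$ defined in \eqref{congruence}.

\begin{lemma}\label{pole}
There is a real number $y_0<0$ such that, for each $r\geq1$, we have $\alpha_{m,r}\sim C_r\,m!^2\,m^r\,y_0^{-m}$ as $m\to\infty$, with $C_r\neq0$.
\end{lemma}

\begin{proof}
Let $\rho=1.45$. The permutations of $n$ letters with no increasing subsequence of length $3$ are counted by the Catalan numbers. Thus, for $\ell\geq2$ and $|y|\leq\rho$,
\begin{align*}
|e^y-D_\ell(y)|&\leq\sum_n\Prob(L_n>2)\frac{\rho^n}{n!}\leq\frac{\rho^3}{3!^2}+\frac{10\rho^4}{4!^2}+\frac{78\rho^5}{5!^2}+\sum_{n\geq6}\frac{\rho^n}{n!}\\
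&<0.085+0.077+0.035+0.017<0.23<e^{-\rho}.
\end{align*}
Hence these $D_\ell$ have no zero in the disc $|y|\leq\rho$, and are positive on $[-\rho,\rho]$. On the other hand, $D_1(y)=J_0(2\sqrt{-y})$. The zeros of the Bessel function $J_0$ are real and simple, and the first two positive ones are $2.4048\ldots$ and $5.5200\ldots$ (see \cite{Watson}). So $D_1$ has exactly one zero in the disc, namely the simple zero $y_0=-1.445\ldots$

In the sum \eqref{defW} for $g_{T,r}$, only the terms with $\ell=1$ can therefore have a pole in the disc. For the node $(i,j)$, the corresponding term is a positive multiple of
$$\Big(1-\frac{D_2}{D_1^2}\Big)\frac{D_2^{\,j-1}}{D_1^{\,i+j-2}}.$$
It has a pole of order $i+j$ at $y_0$, coming from $-D_2^{\,j}/D_1^{\,i+j}$. The largest value of $i+j$ for a node of a partition of $r$ is $r+1$. Since $D_2(y_0)>0$, the poles of this order cannot cancel. Thus the only singularity of $g_{T,r}$ in the disc is a pole of order exactly $r+1$ at $y_0$. The result follows by subtracting the principal part at $y_0$ and applying Cauchy's estimate.
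\end{proof}

\begin{theorem}\label{central}
For every $k\geq2$, the sequence $\Ex\big((L_n-\Ex L_n)^k\big)$ is not P-recursive.
\end{theorem}

\begin{proof}
Let $u(n)=n!^k\,\Ex\big((L_n-\Ex L_n)^k\big)$. Each $n!\,\Ex(L_n^j)$ is an integer, so the binomial theorem shows that $u(n)$ is an integer and that
$$u(n)\equiv(1-k)(-A(n))^k\pmod{n!}.$$
If the given sequence is P-recursive, then so is $u$. We then have $\sum_{i=0}^dc_i(n)u(n+i)=0$, with $c_i\in\Z[T]$ and $c_d\neq0$. Choose $r\geq1$ with $c_d(r)\neq0$. For fixed $m\geq1$, take $n=mp+r$, where $p$ is a large prime. By \eqref{congruence},
$$\sum_{i=0}^dc_i(r)\,\alpha_{m,r+i}^{\,k}\equiv0\pmod p.$$
The left-hand side does not depend on $p$, so it is zero for every $m\geq1$. By Lemma \ref{pole}, however, the term with $i=d$ is non-zero and dominates all the others as $m\to\infty$. This contradiction completes the proof.
\end{proof}

\end{document}
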